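\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZHC}{Z_{\mathrm{HC}}}
\newcommand{\ZBP}{Z_{\mathrm{BP}}}

\title{Branched Polymers and Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, for every $D\ge0$, of the Brydges--Imbrie identity
between branched polymers in $\RR^{D+2}$ and the hard-core gas in $\RR^D$.
Partial fractions express the number $1$ as a sum over the spanning trees of a
graph. When this sum is averaged over circles, Cauchy's formula turns its
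factors into hard-core conditions.
\end{abstract}

\section{Introduction}\label{sec:intro}

A branched polymer in the continuum is a cluster of non-overlapping balls of
unit diameter, glued together in the pattern of a tree. Parisi and Sourlas
\cite{PS81} predicted that the critical exponents of branched polymers can be
read off from a problem in two fewer dimensions. Brydges and Imbrie \cite{BI03}
found an exact identity of this kind and proved it using supersymmetry. Here we
derive their identity from the fact that displacements around a loop add up to
zero, together with Cauchy's formula on a circle.

A \emph{bond} is a pair $b=ij$ with $1\le i<j\le N$. For any list of vectors
$x_1,\dots,x_N$ we write $x_b=x_i-x_j$. A \emph{graph} $G$ is a set of bonds,
and $|G|$ is their number. The vertex set is always all of $\{1,\dots,N\}$. In
particular a \emph{tree}, meaning a connected graph with no loop (cycle), has
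$N-1$ bonds. The letter $T$ always denotes a tree.
\bigskip

{\bf The Gas.}
For a rectangle $\Lambda\subset\RR^D$, the partition function is
\[
\ZHC(z)=\sum_{N\ge0}\frac{z^N}{N!}\int_{\Lambda^N}dx_1\cdots dx_N
\prod_b\one_{\{|x_b|\ge1\}} .
\]
When $D=0$, we take $\Lambda=\RR^0$ to be a single point of mass one, so that
$\ZHC(z)=1+z$.
\bigskip

{\bf The Polymers.}
Given a tree $T$, a configuration $y_1=0,\ y_2,\dots,y_N\in\RR^{D+2}$ is
determined by the vectors $y_b$, $b\in T$. Let $d\Omega$ be surface measure on
the unit sphere of $\RR^{D+2}$, and set
\[
d\mu_T=\prod_{b\in T}d\Omega(y_b)\prod_{b\notin T}\one_{\{|y_b|\ge1\}},
\qquad W(T)=\int d\mu_T ,
\]
with $W(T)=1$ for $N=1$. The generating function is
\[
\ZBP(z)=\sum_{N\ge1}\frac{z^N}{N!}\sum_{T\text{ on }\{1,\dots,N\}}W(T).
\]

The result to be proved is

\begin{theorem}[Brydges--Imbrie]\label{thm:main}
Let $D\ge0$, and let $z\in\CC$ be any point at which the series
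$\ZBP(-z/2\pi)$ is absolutely convergent. Then
\[
\lim_{\Lambda\nearrow\RR^D}\frac1{|\Lambda|}\log\ZHC(z)
=-2\pi\,\ZBP\Big(-\frac z{2\pi}\Big).
\]
\end{theorem}

In the limit, all sides of $\Lambda$ tend to infinity; for $D=0$ no limit is
taken. The proof shows that $\ZHC$ has no zero in the closed disk of radius
$|z|$ about the origin. The logarithm is the continuous branch on that disk
which vanishes at $0$.

Section~\ref{sec:rule} states a sum rule for trees in the plane.
Sections~\ref{sec:connected} and~\ref{sec:main} deduce the theorem from it, and
Sections~\ref{sec:proofrule} and~\ref{sec:pf} prove it. The proof depends on
none of the works cited.

\section{Background and Comparison with Earlier Proofs}\label{sec:background}

Earlier derivations of Theorem~\ref{thm:main} follow three routes.
\bigskip

{\bf Supersymmetry.}
In \cite{BI03}, a localization lemma for differential forms yields a
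forest-root formula for smooth functions. Connected parts are extracted by
removing a cutoff in the two extra dimensions, and the hard core is reached as
a limit of smooth interactions.
\bigskip

{\bf Gaussian integrals.}
Imbrie \cite{Imb03}, following Brydges and Wright \cite{BW88}, reduces the
localization lemma to a Gaussian integral by Laplace inversion. Cardy
\cite{Car23} works with one Mayer graph at a time, as we do, and uses the
matrix-tree theorem. His calculation is very short. It is carried out for a
Gaussian Mayer function, with other interactions left to superposition. The
hard-core Mayer function is discontinuous, so it is not an absolutely
convergent superposition of Gaussians. Reaching it takes further analysis: for
instance, one smooths it, represents the smoothed function and its derivative
by exponentials, and justifies a limit in which the derivatives become surface
measures while the other factors become discontinuous.
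\bigskip

{\bf Invariance of volume.}
Kenyon and Winkler \cite{KW09} prove that the volume of planar polymers on a
graph is independent of the bond lengths. They do so by analyzing perturbations
of polygons and showing that the volume fluxes across the boundaries between
tree types cancel. They then find the volume by passing to widely separated
lengths and counting the trees that survive. M\'esz\'aros and Postnikov
\cite{MP13} extended this to hyperplane arrangements, and Helmuth \cite{Hel16}
used the extension to prove Theorem~\ref{thm:main} for all $D$.
\bigskip

{\bf The present proof.}
We take from \cite{KW09} ($D=1$) and \cite{Hel16} (all $D$) the reduction to a
planar statement through Archimedes' projection of the sphere. Our planar
statement, Theorem~\ref{thm:rule}, is equivalent by inclusion-exclusion to the
volume formula of \cite{KW09}. Our algebraic tool, Lemma~\ref{lem:pf}, is also
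known in another setting. It is Lagrange interpolation of the constant $1$ at
the vertices of a hyperplane arrangement, as in Chung and Yao \cite{CY77}. For
arrangements with dependent normals, and for the standard reduction of partial
fractions that we use, see \cite{DR90,DP11}.

What appears to be new is the observation that the planar statement is the
average of this interpolation formula over a torus. The cancellation between
trees thus takes place pointwise, in an identity of rational functions. This
replaces both the invariance lemma and the subsequent evaluation of the volume.
No differential forms, matrix-tree theorem or integral transforms are needed,
and the interaction is never smoothed.

\section{A Sum Rule for Spanning Trees}\label{sec:rule}

Let $G$ be a connected graph with a complex number $w_b$ on each bond. Each
tree $T\subset G$ determines points $\zeta^T_1,\dots,\zeta^T_N\in\CC$ by
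\[
\zeta^T_1=0,\qquad \zeta^T_b=w_b\quad\text{for } b\in T .
\]
For $b\notin T$, the difference $\zeta^T_b$ is a signed sum of the $w$'s along
the path in $T$ joining the ends of $b$. Note that $\zeta^T$ depends only on
$(w_b)_{b\in T}$.

\begin{theorem}[Sum Rule]\label{thm:rule}
Fix radii $r_b>0$ for $b\in G$, and let $w_b=r_be^{i\theta_b}$, where the
angles $\theta_b$ are independent and uniform on $[0,2\pi)$. Then
\begin{equation}\label{eq:rule}
\sum_{T\subset G}\PP\big(\,|\zeta^T_b|<r_b\text{ for all }
b\in G\setminus T\,\big)=1 .
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proofrule}. As an example, let $G$ be a loop
of three bonds whose radii are the sides of a triangle. The three probabilities
are then the angles of that triangle, divided by $\pi$. A loop of $n+1\ge3$
unit bonds gives Rayleigh's theorem that a planar walk of $n$ unit steps ends
in the unit disk with probability $1/(n+1)$; see \cite{KW09,Ber13}.

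\section{A Polymer Formula for Connected Parts}\label{sec:connected}

For $\mathbf{x}=(x_1,\dots,x_N)\in(\RR^D)^N$, let
$H=H(\mathbf{x})=\{b:|x_b|<1\}$ be the graph of overlaps. The \emph{connected
part} of the hard-core constraint is
\begin{equation}\label{eq:Jc}
J_c(\mathbf{x})=\sum_{G\subset H,\ G\text{ connected}}(-1)^{|G|}.
\end{equation}
We identify $\RR^{D+2}$ with $\RR^D\times\CC$, and write $x_i$ for the
$\RR^D$-component of $y_i$.

\begin{corollary}\label{cor:Jc}
Set $x_1=0$. For every bounded Borel function $F$,
\begin{equation}\label{eq:polymer}
\int F(\mathbf{x})\,J_c(\mathbf{x})\,dx_2\cdots dx_N
=\Big(-\frac1{2\pi}\Big)^{N-1}\sum_T\int F(\mathbf{x})\,d\mu_T .
\end{equation}
\end{corollary}

\noindent\emph{Proof:}
\begin{enumerate}
\item Fix $\mathbf{x}$, and put $r_b=\sqrt{1-|x_b|^2}>0$ for $b\in H$. Multiply
the term $G$ of \eqref{eq:Jc} by the left-hand side of \eqref{eq:rule}, and
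exchange the sums. Every graph containing a tree is connected, so
\begin{align*}
J_c(\mathbf{x})
&=(-1)^{N-1}\sum_{T\subset H}\EE\sum_{G:\,T\subset G\subset H}\
\prod_{b\in G\setminus T}\big(-\one_{\{|\zeta^T_b|<r_b\}}\big)\\
&=(-1)^{N-1}\sum_{T\subset H}\EE\prod_{b\in H\setminus T}
\one_{\{|\zeta^T_b|\ge r_b\}} .
\end{align*}

\item In the term $T$, put $y_i=(x_i,\zeta^T_i)$, so that
$|y_b|^2=|x_b|^2+|\zeta^T_b|^2$. For $b\in H$, the condition
$|\zeta^T_b|\ge r_b$ says that $|y_b|\ge1$. For $b\notin H$, we have
$|y_b|\ge1$ automatically. Hence
\begin{equation}\label{eq:pointwise}
J_c(\mathbf{x})=\Big(-\frac1{2\pi}\Big)^{N-1}\sum_T\int
\prod_{b\in T}\big[\one_{\{|x_b|<1\}}\,d\theta_b\big]
\prod_{b\notin T}\one_{\{|y_b|\ge1\}},
\end{equation}
where $y_b=\big(x_b,\sqrt{1-|x_b|^2}\,e^{i\theta_b}\big)$ for $b\in T$.

\item In these coordinates on the unit sphere we have Archimedes' formula
\[
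d\Omega(y)=\one_{\{|x|<1\}}\,dx\,d\theta .
\]
Indeed, write $y=(x,re^{i\theta})$ and $\rho=|y|$. At fixed $x$ we have
$r\,dr=\rho\,d\rho$, so Lebesgue measure is
$\one_{\{|x|<\rho\}}\,\rho\,d\rho\,dx\,d\theta$. Surface measure is the
coefficient of $d\rho$ at $\rho=1$.

\item Multiply \eqref{eq:pointwise} by $F$ and integrate over $x_2,\dots,x_N$.
In the term $T$, change variables to $(x_b)_{b\in T}$. This preserves Lebesgue
measure, since the change is triangular with diagonal entries $\pm1$ when the
vertices are ordered by their distance in $T$ from vertex $1$. By item 3 the
resulting measure is $d\mu_T$. \qed
\end{enumerate}

\section{Proof of the Main Theorem}\label{sec:main}

We first recall the Mayer expansion (see \cite{Rue69}), which is the identity
of formal power series
\begin{equation}\label{eq:mayer}
\ZHC(z)=\exp\sum_{N\ge1}B_N(\Lambda)z^N,\qquad
B_N(\Lambda)=\frac1{N!}\int_{\Lambda^N}J_c(\mathbf{x})\,dx_1\cdots dx_N .
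\end{equation}
To obtain it, expand
$\prod_b(1-\one_{\{|x_b|<1\}})=\sum_{G\subset H}(-1)^{|G|}$ and sort the graphs
by their partition of the vertices into components. The integral factors over
the blocks. There are $N!/(N_1!\cdots N_k!)$ ordered partitions with block
sizes $N_1,\dots,N_k$, so the graphs with $k$ components contribute
$\frac1{k!}(\sum_N B_Nz^N)^k$.
\medskip

\noindent\emph{Proof of Theorem~\ref{thm:main}:}
For $\mathbf{x}$ with $x_1=0$, let $F_\Lambda(\mathbf{x})$ be the fraction, by
volume, of points $u\in\Lambda$ such that $u+x_i\in\Lambda$ for all $i$. Then
$0\le F_\Lambda\le1$, and $F_\Lambda\to1$ pointwise as $\Lambda\nearrow\RR^D$.
(For $D=0$, $F_\Lambda=1$.) Since $J_c$ is translation invariant,
Corollary~\ref{cor:Jc} gives
\begin{equation}\label{eq:coeff}
\frac{B_N(\Lambda)z^N}{|\Lambda|}
=-2\pi\,\frac1{N!}\Big(-\frac z{2\pi}\Big)^N\sum_T\int F_\Lambda\,d\mu_T .
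\end{equation}
Each integral lies between $0$ and $W(T)$, and tends to $W(T)$. So
\eqref{eq:coeff} tends to the $N$th term of $-2\pi\ZBP(-z/2\pi)$ and never
exceeds that term in modulus.

By hypothesis these terms are absolutely summable. The series in
\eqref{eq:mayer} therefore converges absolutely and uniformly on the closed
disk of radius $|z|$, and \eqref{eq:mayer} holds there as an identity of
functions. Thus $\ZHC$ has no zero in the disk, and the series is $\log\ZHC$.
Sum \eqref{eq:coeff} over $N$ and apply dominated convergence. \qed
\bigskip

{\bf Remark.} The soft polymers of \cite{BI03} arise by averaging over the
radii. Let $U\in C^1[0,\infty)$ tend to $1$ at infinity, with $U'(|y|^2)$
integrable on $\RR^{D+2}$. Integrating \eqref{eq:rule} against
$\prod_{b\in G}U'(|x_b|^2+r_b^2)\,2r_b\,dr_b$ gives, with
$y_i=(x_i,\zeta_i^T)$,
\[
\prod_{b\in G}\big[1-U(|x_b|^2)\big]
=\sum_{T\subset G}\int\prod_{b\in T}\Big[U'(|y_b|^2)\frac{d^2w_b}{\pi}\Big]
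\prod_{b\in G\setminus T}\big[1-U(|y_b|^2)\big].
\]
Multiply by $(-1)^{|G|}F$, sum over connected $G$, and integrate over
$x_2,\dots,x_N$. The result is \eqref{eq:polymer} for the gas with pair weight
$U(|x_b|^2)$, where now
$d\mu_T=\prod_{b\in T}[2U'(|y_b|^2)\,dy_b]\prod_{b\notin T}U(|y_b|^2)$.

\section{Proof of the Sum Rule}\label{sec:proofrule}

Traverse a loop $L\subset G$, and give its bond $ij$ the sign $+$ if it is
crossed from $i$ to $j$, and $-$ otherwise. Call $w\in\CC^G$ \emph{generic} if
$\sum_{b\in L}\pm w_b\ne0$ for every loop $L\subset G$. This excludes only
finitely many hyperplanes. The next lemma is proved in Section~\ref{sec:pf}.

\begin{lemma}[partial fractions]\label{lem:pf}
For generic $w$, none of the denominators below vanishes, and
\begin{equation}\label{eq:pf}
\sum_{T\subset G}q_T(w)=1,\qquad\text{where}\quad
q_T(w)=\prod_{b\in G\setminus T}\frac{w_b}{w_b-\zeta^T_b}.
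\end{equation}
\end{lemma}

We average \eqref{eq:pf} by means of Cauchy's formula: for $|a|\ne r$,
\begin{equation}\label{eq:cauchy}
\int_0^{2\pi}\frac{re^{i\theta}}{re^{i\theta}-a}\,\frac{d\theta}{2\pi}
=\frac1{2\pi i}\oint_{|w|=r}\frac{dw}{w-a}=\one_{\{|a|<r\}} .
\end{equation}

\noindent\emph{Proof of Theorem~\ref{thm:rule}:}
\begin{enumerate}
\item \emph{For all radii and all $b\in G\setminus T$, we have
$|\zeta^T_b|\ne r_b$ almost surely.}
The path in $T$ joining the ends of $b$ has at least two bonds. Separating off
one of them, $b'$, we have $\zeta^T_b=a\pm w_{b'}$, where $a$ is independent of
$w_{b'}$ and almost surely nonzero. A circle centered at $a\ne0$ meets a circle
centered at $0$ in at most two points.

\item \emph{The sum rule holds for almost all radii.}
For every $a\in\CC$, splitting the integral at $|w-a|=1$ gives
$\int_{|w|\le R}|w-a|^{-1}d^2w\le2\pi+\pi R^2$. Integrating first over the
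$w_b$ with $b\notin T$, we see that $q_T$ is integrable on bounded subsets of
$\CC^G$. By Fubini's theorem in polar coordinates, for almost every choice of
radii, $w$ is almost surely generic and $\EE|q_T|<\infty$ for all $T$.

For such radii, take the expectation of \eqref{eq:pf}. In the term $T$,
integrate first over the angles $\theta_b$ with $b\notin T$. This leaves
$\zeta^T$ fixed, and each of these angles occurs in just one factor of $q_T$.
By item 1 and \eqref{eq:cauchy},
\[
\EE\,q_T=\EE\prod_{b\in G\setminus T}\one_{\{|\zeta^T_b|<r_b\}},
\]
which gives \eqref{eq:rule}.

\item \emph{It holds for all radii.}
At fixed angles, $|\zeta^T_b|-r_b$ is continuous in the radii. By item 1 and
bounded convergence, so is each probability in \eqref{eq:rule}. A continuous
function that equals $1$ almost everywhere equals $1$ everywhere. \qed
\end{enumerate}

\section{Loops and Partial Fractions}\label{sec:pf}

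\noindent\emph{Proof of Lemma~\ref{lem:pf}:}
To each connected graph $K\subset G$ attach the polynomial
\[
P_K(\zeta)=\prod_{b\in G\setminus K}(w_b-\zeta_b),\qquad\zeta\in\CC^N .
\]
Suppose $K$ contains a loop $L$. Since $\sum_{b\in L}\pm\zeta_b=0$, the sum
$\sum_{b\in L}\pm(w_b-\zeta_b)$ is a constant $\kappa$, which is nonzero
because $w$ is generic. Multiplying it by $P_K/\kappa$ gives
\[
P_K=\frac1\kappa\sum_{b\in L}\pm P_{K\setminus\{b\}} .
\]
Each $K\setminus\{b\}$ is still connected. Start from $P_G=1$ and repeat this
step until only trees remain. We obtain constants $c_T$, independent of
$\zeta$, such that
\begin{equation}\label{eq:expansion}
1=\sum_{T\subset G}c_TP_T(\zeta)\qquad\text{for all }\zeta\in\CC^N .
\end{equation}
Now put $\zeta=\zeta^T$. Any tree $T'\ne T$ omits some bond $b\in T$, so
$P_{T'}(\zeta^T)$ contains the factor $w_b-\zeta^T_b=0$. Therefore
$c_TP_T(\zeta^T)=1$, and in particular $P_T(\zeta^T)\ne0$. Finally, put
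$\zeta=0$ in \eqref{eq:expansion}:
\[
1=\sum_{T\subset G}\frac{P_T(0)}{P_T(\zeta^T)}=\sum_{T\subset G}q_T(w).
\]
This is \eqref{eq:pf}. \qed

\end{document}
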